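\documentclass[onecolumn,aps,prl,letterpaper,amsmath,amssymb]{revtex4-2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\tco}{t_{\rm co}}

\begin{document}
\title{Sharp implosion threshold of an expanding shell-shaped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An immiscible pair of Bose-Einstein condensates (BECs) can form a closed shell around a core. If the core is removed shortly after release from the trap, the shell implodes and interferes with itself. Experiment shows that this stops when the removal is delayed, but the effect has been explained only qualitatively. Here, we derive the exact threshold from the three-dimensional Gross-Pitaevskii equations in the Thomas-Fermi limit, for a spherical shell of any thickness. With in-trap radii $a<b$, implosion occurs if and only if the expansion factor at removal satisfies $\lambda^3<3b^2/a^2-2$, which means a Mach number below 2 at the inner surface. Below the threshold, a finite energy reaches every neighborhood of the center within an explicit time. At or above it, the cavity stays empty at every later time and no fringes survive, even with small nonspherical perturbations. We also obtain the energy transferred from core to shell in closed form, for any harmonic magic-wavelength trap and with an error bound uniform in time.
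\end{abstract}

\maketitle

\textit{Introduction---} Shell-shaped Bose-Einstein condensates (BECs)~\cite{Zobay} have an inner surface, and much of their distinctive dynamics comes from it~\cite{Review1,Review2}. Ultracold bubbles have been made in orbit~\cite{Carollo}. On Earth, following Refs.~\cite{Ho,Pu,Wolf}, Jia \textit{et al.}~\cite{Jia} formed a closed $^{23}$Na shell around a $^{87}$Rb core in a magic-wavelength trap, where both species have the same trap frequencies. A nearly spherical version of this trap is now available~\cite{Huang}. Jia \textit{et al.} released the mixture and removed one species after a co-expansion time $\tco$. The core lost about 40\% of its release energy, with a time dependence that they fitted by an empirical exponential and compared with simulations. The hollow shell imploded only for $\tco\lesssim2.5$~ms, which they attributed to the exhaustion of its internal energy.

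To our knowledge, no theory predicts this cutoff. Implosion has been studied for shells released from rest, by simulations and thin-shell models~\cite{Lannert,Tononi2020,Wolf,Tononi2026}. Matter-wave lensing can postpone it, and has an analytic description for thin shells with negligible interactions~\cite{Boegel}. The scaling solutions for single condensates~\cite{Castin,Kagan} have been extended to mixtures~\cite{Ivanov,Corgier,Meister}, but they cease to describe the shell once the core is removed. The shell then has a density jump facing vacuum, and its flow is strongly nonlinear and not self-similar.

We present here the exact threshold for this flow and prove it from the Gross-Pitaevskii equations (GPEs). The quantum pressure is kept throughout, and the Thomas-Fermi (TF) limit is taken at the end. The closest earlier results are in classical fluid dynamics. In Ritter's planar dam break~\cite{Ritter}, which also occurs in the 1D GPE~\cite{El}, a fluid with velocity $u$ and sound speed $c$ spreads into a vacuum behind it with front velocity $u-2c$. Chen showed that spherical Euler flow preserves the inequality $u\ge2c$~\cite{Chen1997}, and Ref.~\cite{CEHS} gives a sufficient condition for such a flow to remain free of shocks. These results do not settle the problem. In a BEC, a shock would turn into dispersive waves that the Euler equations do not describe, and the shell violates the condition of Ref.~\cite{CEHS}. We exclude shocks with a different invariant region. Below the threshold we use a virial argument that needs no smoothness of the limiting flow.

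\textit{Structure of the shell---} Let $i=1$ label the shell and $i=2$ the core, with masses $m_i$ and interaction constants $U_{ij}$. Gravity only shifts the common center of the harmonic trap, and after release it is absent in the falling frame. We measure time in $1/\omega$ and length in $b$, the geometric means of the trap frequencies and of the outer TF radii being $\omega$ and $b$. The density $n_i=|\psi_i|^2$ is measured in units of $m_1\omega^2b^2/\sqrt{U_{11}U_{ii}}$. The GPEs become
\begin{equation}
i\eps_i\partial_t\psi_i=\Big[-\frac{\eps_i^2}{2}\nabla^2+V+\frac{n_i+Kn_j}{\eta_i}\Big]\psi_i\qquad(j\ne i),
\label{gpe}
\end{equation}
where $V=\frac12\sum_\alpha\omega_\alpha^2r_\alpha^2$ is switched off at $t=0$, and
\begin{equation}
\eps_i=\frac{\hbar}{m_i\omega b^2},\qquad K=\frac{U_{12}}{\sqrt{U_{11}U_{22}}},\qquad \eta_1=1,\qquad \eta_2=\eta=\frac{m_2}{m_1}\sqrt{\frac{U_{11}}{U_{22}}}.
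\end{equation}
We assume immiscibility, $K\ge1$, and a buoyant shell, $\eta>1$, and write $\eps=\eps_1$.

Let $x=a/b\in(0,1)$ be the ratio of the inner to the outer radius, and put
\begin{equation}
h_1=\tfrac12-V,\qquad h_2=h_1+(\eta-1)(\tfrac12x^2-V).
\end{equation}
The TF densities~\cite{Ho} are $\bar n_2=h_2$ in the core $V<x^2/2$ and $\bar n_1=h_1$ in the shell $x^2/2<V<1/2$, each vanishing elsewhere. Their sum is $\bar n=\max(h_1,h_2,0)$. Integration relates $x$ to the atom numbers,
\begin{equation}
\frac{N_2}{N_1}\sqrt{\frac{U_{22}}{U_{11}}}=\frac{5x^3+(2\eta-5)x^5}{2-5x^3+3x^5}.
\label{ratio}
\end{equation}
At these atom numbers, the trapped energy exceeds its TF value by
\begin{equation}
\cE=\sum_i\frac{\eta_i}{2}\|\eps_i\nabla\psi_i\|^2+F[n_1,n_2],\quad
F=\int\Big[\frac{(n_1+n_2-\bar n)^2}{2}+\sum_i(\bar n-h_i)n_i+(K-1)n_1n_2\Big].
\label{excess}
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm, and every term is nonnegative.

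By the \emph{TF limit} we mean $\eps\to0$ at fixed $x$, $\eta$, $K$ and mass ratio, along any family of initial states with $\cE\to0$. Smoothing $\sqrt{\bar n_i}$ over a length $\eps$ and renormalizing gives a trial state with $\cE=O(\eps)$. The ground state is therefore such a family, and so is the lowest spherical state of a spherical trap.

\textit{Expansion dynamics of the filled shell---} The mixture follows the known scaling flow~\cite{Castin,Kagan,Meister}, with
\begin{equation}
\ddot\lambda_\alpha=\frac{\omega_\alpha^2}{\lambda_\alpha\Lambda},\qquad \Lambda=\prod_\alpha\lambda_\alpha,\qquad \lambda_\alpha(0)=1,\qquad\dot\lambda_\alpha(0)=0 .
\label{scale}
\end{equation}
In the Supplemental Material, which contains all proofs, we bound the departure of each species from this flow. For the release energy of the core, $E_{\rm rel}=\frac\eta2\|\eps_2\nabla\psi_2\|^2+\frac12\int n_2^2$, the result is
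\begin{equation}
E_{\rm rel}(\tco)=E_0-p_0\mathcal V\Big[1-\frac1{\Lambda(\tco)}\Big]+O(\sqrt{\cE}),
\label{transfer}
\end{equation}
uniformly in $\tco\ge0$. Here $E_0=\frac12\int\bar n_2^2$, $p_0=(1-x^2)^2/8$ is the in-trap pressure at the interface, and $\mathcal V$ is the in-trap core volume. To the same accuracy, the shell gains what the core loses. The transfer is the work done by a pressure $p_0/\Lambda^2$ on a growing volume $\Lambda\mathcal V$, and it saturates as $\tco^{-3}$. The fraction finally transferred does not depend on the trap anisotropy:
\begin{equation}
\frac{p_0\mathcal V}{E_0}=\Big(1+\frac{4\kappa}{5}+\frac{8\kappa^2}{35}\Big)^{-1},\qquad \kappa=\frac{\eta x^2}{1-x^2}.
\label{fraction}
\end{equation}

\textit{Implosion threshold of the hollow shell---} We now take a spherical trap, for which $\dot\lambda^2=\frac23(1-\lambda^{-3})$. The core is removed instantaneously at $\tco$. The shell $\psi=\psi_1$, with density $n$, then obeys the untrapped one-component GPE for $s=t-\tco>0$. At removal, its inner surface has radius, velocity and sound speed
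\begin{equation}
R_0=\lambda x,\qquad u_0=\dot\lambda x,\qquad c_0=\sqrt{\frac{1-x^2}{2\lambda^3}},
\end{equation}
with $\lambda=\lambda(\tco)$. Define the Mach number and the ballistic front
\begin{equation}
M=\frac{u_0}{c_0}=2\sqrt{\frac{(\lambda^3-1)x^2}{3(1-x^2)}},\qquad R(s)=R_0+(u_0-2c_0)s .
\label{mach}
\end{equation}
We detect implosion by the energy in a ball of radius $\rho$,
\begin{equation}
E(\rho,s)=\frac12\int_{r<\rho}\big(|\eps\nabla\psi|^2+n^2\big).
\end{equation}
If this energy tends to zero, so does the fraction of atoms in the ball. Our main result consists of three statements, valid in the TF limit for every $x\in(0,1)$.

(i) \emph{If $M\ge2$, then $E(R(s),s)\to0$ for every $s\ge0$, and the density $n(\cdot,s)$ converges strongly in $L^2$. The initial state need not be spherical.}

(ii) \emph{Let the initial state be spherical and $M$ arbitrary. If $\rho(s)>0$ is continuous on $[0,T]$ and $\int_0^TE(\rho(s),s)\,ds\to0$ along some subsequence, then $\rho(s)\le R(s)$ on $[0,T]$. In particular, if $M<2$, then for every fixed $\rho>0$}
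\begin{equation}
\liminf_{\eps\to0}\int_0^{s_{\rm imp}}E(\rho,s)\,ds>0,\qquad s_{\rm imp}=\frac{R_0}{2c_0-u_0}.
\label{implode}
\end{equation}

(iii) \emph{If $M<2$, then $\limsup E(R_0,s)\le C(2-M)^3$ for every $s\ge0$, with $C$ independent of $s$ and $M$. The initial state need not be spherical.}

By (i) and (ii), a spherical shell implodes exactly when $\tco<t_c$, where in physical units
\begin{equation}
\boxed{\;\lambda_c^3=\frac{3b^2}{a^2}-2,\qquad \omega t_c=\sqrt{\frac32}\int_1^{\lambda_c}\frac{d\lambda}{\sqrt{1-\lambda^{-3}}}\;}
\label{threshold}
\end{equation}
Through Eq.~\eqref{ratio}, $\omega t_c$ is fixed by the number ratio of a given mixture. It does not depend on $U_{12}$ within the immiscible phase. Statement (iii) shows that the onset is continuous.

For $\tco\ge t_c$, statement (i) gives an empty cavity of radius $R(s)$, and (ii) shows that no larger one stays empty. At $\tco=t_c$ the cavity therefore keeps a constant radius in free fall, without a trap or lens. The strong convergence in (i) also excludes self-interference fringes of finite contrast, since their spacing is proportional to $\eps$~\cite{Lannert}.

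Equation~\eqref{threshold} also shows when the exhaustion picture of Ref.~\cite{Jia} applies. At the threshold the shell retains a fraction $\lambda_c^{-3}=a^2/(3b^2-2a^2)$ of its interaction energy. This is small for a thick shell. For a thin shell it tends to one, and $\omega t_c\simeq2\sqrt{(b-a)/b}$. A thin shell thus escapes implosion with almost all of its interaction energy unspent.

\textit{Comparison with the experiment---} The scattering lengths and typical atom numbers of Ref.~\cite{Jia} give $\eta=5.43$, $K=1.27$, $x=0.518$ and $\lambda_c=2.09$. Replacing the trap frequencies $2\pi\times(85,108,85)$~Hz by their geometric mean, $2\pi\times92$~Hz, we obtain the following values without fitting.
\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & TF limit & Measured~\cite{Jia}\\
\hline
Fraction of $E_{\rm rel}$ transferred & 29\% & about 40\%\\
$1/e$ time of the transfer & 1.7 ms & 1.3(4) ms\\
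Cutoff in $\tco$ for a total flight of 20 ms\quad & \quad between 2.8 and 3.4 ms\quad & 2.5 ms\\
\hline\hline
\end{tabular}
\end{center}
In the last row, 3.4~ms is $t_c$, and 2.8~ms solves $\tco+s_{\rm imp}=20$~ms. The agreement is only approximate. The experiment has $\eps\approx0.04$ and an anisotropic trap distorted by gravity. By (iii), the signal is also weak near the threshold, so that a finite detection limit lowers the observed cutoff.

\textit{Summary and outlook---} We have determined when a hollowed shell BEC implodes, the radius of its cavity when it does not, and the energy it receives from the core. The results concern mean-field theory. The threshold is proved for a spherical trap, with the TF limit taken at fixed but arbitrary time. Equation~\eqref{implode} establishes that energy arrives at the center, but it gives neither the number of atoms in the central peak nor the fringe pattern. These quantities and the threshold in anisotropic traps remain open. The dependence of $t_c$ on $N_2/N_1$, and the stationary cavity at $t_c$, could be tested in the trap of Ref.~\cite{Huang}.

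\section*{Supplemental Material}
\renewcommand\theequation{S\arabic{equation}}
\setcounter{equation}{0}

We use the standard fact that the repulsive cubic GPEs in three dimensions have unique global solutions for data of finite norm, energy and second moment, and that these obey the usual conservation laws and virial identities~\cite{Cazenave}. We take $\cE\le1$. The three quantities are then bounded uniformly in $\eps$ on bounded time intervals. Constants $C$ never depend on $\eps$.

\subsection{Co-expansion in the magic wavelength trap}

The scaling transformation~\cite{Castin,Kagan,Meister} is
\begin{equation}
\psi_i=\Lambda^{-1/2}\phi_i(\mathbf y,t)\exp\Big(i\sum_\alpha\frac{\dot\lambda_\alpha r_\alpha^2}{2\eps_i\lambda_\alpha}\Big),\qquad y_\alpha=\frac{r_\alpha}{\lambda_\alpha}.
\end{equation}
With $\nu_i=|\phi_i|^2$, it turns the untrapped GPEs exactly into
\begin{equation}
i\eps_i\partial_t\phi_i=\Big[-\sum_\alpha\frac{\eps_i^2\partial_\alpha^2}{2\lambda_\alpha^2}+\frac1\Lambda\Big(V(\mathbf y)+\frac{\nu_i+K\nu_j}{\eta_i}\Big)\Big]\phi_i .
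\end{equation}
Up to global phases, this flow is generated by
\begin{equation}
\mathcal H=\sum_{i,\alpha}\frac{\eta_i\|\eps_i\partial_\alpha\phi_i\|^2}{2\lambda_\alpha^2}+\frac{F[\nu_1,\nu_2]}{\Lambda},\qquad \mathcal H(0)=\cE .
\end{equation}
Only the explicit time dependence changes $\mathcal H$. Since all its terms are nonnegative, $\dot{\mathcal H}\le-2\min_\alpha(\dot\lambda_\alpha/\lambda_\alpha)\mathcal H\le0$. Each $\lambda_\alpha$ is convex, so $\lambda_\alpha\le1+t\dot\lambda_\alpha$. For $t\ge1$ this gives $\dot\lambda_\alpha/\lambda_\alpha\ge1/(t+t_0)$ with $t_0=\max_\alpha1/\dot\lambda_\alpha(1)$. Hence
\begin{equation}
\mathcal H(t)\le C\cE/(1+t)^2 .
\label{Hdecay}
\end{equation}

Next we show that $F$ controls each species. Let $D_1$ and $D_2$ be the TF shell and core, $D$ their union, and $\nu=\nu_1+\nu_2$. The part of $D$ with $|V-x^2/2|<d$ has volume at most $Cd$. Since $\|\nu-\bar n\|^2\le2F$, the integral of $\nu$ over it is at most $C(d+\sqrt F)$. In the rest of $D_i$, the other species $j$ has $\bar n-h_j\ge(\eta-1)d$, so its integral there is at most $CF/d$. Choosing $d=\sqrt F$ gives $\int_{D_i}\nu_j\le C\sqrt F$. On $D_i$ we also have
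\begin{equation}
\nu_j^2\le\nu_j\nu\le\bar n\nu_j+\tfrac12\nu_j^2+\tfrac12(\nu-\bar n)^2,\qquad \nu_i-\bar n_i=(\nu-\bar n)-\nu_j .
\end{equation}
Outside $D$, $\bar n=0$ and $\nu_i\le\nu-\bar n$, and for $V>1$ we have $-h_i\ge V/2$. Together these facts give
\begin{equation}
\|\nu_i-\bar n_i\|^2+\int(1+y^2)|\nu_i-\bar n_i|+\int\nu_1\nu_2\le C(F+\sqrt F).
\label{coercive}
\end{equation}

In the scaled variables,
\begin{equation}
E_{\rm rel}=\frac\eta2\sum_\alpha\Big\|\Big(\dot\lambda_\alpha y_\alpha-\frac{i\eps_2\partial_\alpha}{\lambda_\alpha}\Big)\phi_2\Big\|^2+\frac1{2\Lambda}\int\nu_2^2 .
\end{equation}
Because $F\le\Lambda\cE$ and $\Lambda\ge1$, the last term is $E_0/\Lambda+O(\sqrt\cE)$. The continuity equation and Eq.~\eqref{Hdecay} give
\[
\Big|\frac{d}{dt}\|y_\alpha\phi_2\|\Big|\le\frac{\|\eps_2\partial_\alpha\phi_2\|}{\lambda_\alpha^2}\le\frac{C\sqrt\cE}{(1+t)^2}.
\]
With Eq.~\eqref{coercive} at $t=0$, we get $\|y_\alpha\phi_2\|^2=\int y_\alpha^2\bar n_2+O(\sqrt\cE)$ at all times. The $\dot\lambda_\alpha$ are bounded, so the kinetic term is $\frac\eta2\sum_\alpha\dot\lambda_\alpha^2\int y_\alpha^2\bar n_2+O(\sqrt\cE)$. An integration by parts over the core and the first integral of Eq.~\eqref{scale} give
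\begin{equation}
\eta\omega_\alpha^2\int y_\alpha^2\bar n_2=-\int_{D_2}y_\alpha\partial_\alpha\frac{\bar n_2^2}{2}=E_0-p_0\mathcal V,\qquad \sum_\alpha\frac{\dot\lambda_\alpha^2}{2\omega_\alpha^2}=1-\frac1\Lambda .
\end{equation}
This proves Eq.~\eqref{transfer}. The interspecies energy $K\int\nu_1\nu_2/\Lambda$ is $O(\sqrt\cE)$, so the lost energy goes to the shell. In the core, $\bar n_2^2/2=p_0[1+\kappa(1-\sigma^2)]^2$ with $\sigma^2=2V/x^2$. The volume averages of $1-\sigma^2$ and of its square are $2/5$ and $8/35$, which gives Eq.~\eqref{fraction}.

\subsection{Comparing the hollow shell with a classical flow}

From here on the trap is spherical. A \emph{reference flow} is a radial, locally Lipschitz solution $(h,\bu)$ of
\begin{equation}
\mathbf A\equiv\partial_s\bu+(\bu\cdot\nabla)\bu+\nabla h=0,\qquad B\equiv\partial_sh+\nabla\cdot(h\bu)=0
\label{euler}
\end{equation}
on a bounded time interval. Outside some ball we require $\bu$ to be linear in $\mathbf r$, and $h$ to be a nonpositive polynomial of degree at most two. The density of the flow is $h_+$, where $h_\pm=\max(\pm h,0)$. One example is the scaling flow,
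\begin{equation}
\bar u=\frac{\dot\lambda r}{\lambda},\qquad \bar h=\frac{1-r^2/\lambda^2}{2\lambda^3},\qquad\bar c=\sqrt{\bar h_+},\qquad \lambda=\lambda(\tco+s).
\end{equation}
Following the modulated energy method~\cite{Brenier,LinZhang}, we put $\boldsymbol\chi=(-i\eps\nabla-\bu)\psi$ and
\begin{equation}
G=\int\Big(\frac{|\boldsymbol\chi|^2}{2}+g\Big),\qquad g=\frac{(n-h_+)^2}{2}+h_-n=\frac{n^2}{2}-hn+\frac{h_+^2}{2}.
\end{equation}
We claim that if the symmetric matrix $\nabla\bu$ is bounded below by $-L$, with $L\ge0$, then
\begin{equation}
G(s)\le e^{3Ls}G(0)+O(\sqrt\eps).
\label{stability}
\end{equation}
The constant in the error term may depend on the reference flow.

Let $\bj=\eps\,{\rm Im}(\psi^*\nabla\psi)$. The GPE conserves energy and gives
\begin{equation}
\partial_sn+\nabla\cdot\bj=0,\qquad \partial_s\bj+\eps^2\nabla\cdot{\rm Re}(\nabla\psi^*\otimes\nabla\psi)+\nabla\frac{n^2}{2}=\frac{\eps^2}{4}\nabla\nabla^2n .
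\label{laws}
\end{equation}
Now $G$ equals the energy plus $\int[(u^2/2-h)n-\bu\cdot\bj+h_+^2/2]$. For smooth radial fields, which need not solve Eq.~\eqref{euler}, differentiation and integration by parts yield
\begin{equation}
\frac{dG}{ds}=-\int\big[{\rm Re}(\boldsymbol\chi^*\!\cdot\nabla\bu\cdot\boldsymbol\chi)+g\,\nabla\cdot\bu\big]+\int\big[(n\bu-\bj)\cdot\mathbf A+(h_+-n)B\big]-\frac{\eps^2}{4}\int\nabla n\cdot\nabla(\nabla\cdot\bu).
\end{equation}
Apply this to the reference flow convolved in space with a positive radial kernel of width $\ell$. The bound $\nabla\bu\ge-L$ is preserved, so the first term is at most $3LG$. The smoothed product of two functions differs from the product of the smoothed functions by at most the product of their oscillations over the kernel. Hence $\mathbf A$ and $B$ are uniformly $O(\ell)$, and the second term is $O(\ell)$. The last term is $O(\eps/\ell)$, because $|\eps\nabla n|\le2|\psi||\eps\nabla\psi|$. Smoothing changes $G$ itself by $O(\ell)$. Taking $\ell=\sqrt\eps$ proves Eq.~\eqref{stability}.

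At $s=0$, Eqs.~\eqref{Hdecay} and \eqref{coercive} show that $\|(-i\eps\nabla-\bar\bu)\psi\|\to0$ and $\int\bar h_-n\to0$. They also show that $n\to n_0$ in $L^2$, where $n_0=\bar h_+$ for $r>R_0$ and $n_0=0$ for $r<R_0$. Suppose that the reference data equal $(\bar h,\bar u)$ beyond some radius $r_1\in(R_0,\lambda)$ and have $h\ge0$ inside it. Then
\begin{equation}
\lim_{\eps\to0}G(0)=\frac12\int_{r<r_1}\big[n_0(u-\bar u)^2+(n_0-h)^2\big].
\label{G0}
\end{equation}

\subsection{Constructing the reference flow}

Where $h=c^2\ge0$, define
\[
w=u+2c,\quad z=u-2c,\quad P=r\partial_rw,\quad Q=r\partial_rz,\quad D_\pm=r[\partial_s+(u\pm c)\partial_r].
\]
Equation~\eqref{euler} becomes the diagonal system
\begin{equation}
D_+w=-2cu,\qquad D_-z=2cu .
\label{riemann}
\end{equation}
Since $D_+-D_-=2cr\partial_r$, it follows that
\begin{equation}
D_+u=cQ,\qquad D_+c=-c(u+Q/2),\qquad D_-c=-c(u+P/2).
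\label{uc}
\end{equation}
Differentiating Eq.~\eqref{riemann} in $r$ gives
\begin{align}
D_+P&=\tfrac12uP-\tfrac34P^2+\tfrac14Q(2z-P)+2cu,\label{Peq}\\
D_-Q&=\tfrac12uQ-\tfrac34Q^2+\tfrac14P(2w-Q)-2cu.\label{Qeq}
\end{align}

We use the classical local theory of diagonal hyperbolic systems~\cite{Courant}. Away from $r=0$, the method of characteristics gives a unique solution with a finite domain of dependence, for a time that depends only on the sup and Lipschitz norms of the data. By approximation this covers Lipschitz data, and the solution continues as long as these norms stay finite. Differentiating the integrated characteristic equations with respect to their starting point shows that $P$ and $Q$ are absolutely continuous along almost every characteristic of their own family, and obey Eqs.~\eqref{Peq} and \eqref{Qeq} there. Inequalities for derivatives are meant almost everywhere.

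We replace the density jump by a ramp of small width $\delta$. With $z_0=u_0-2c_0$ and $r_1=R_0+\delta$, the data at $s=0$ are
\begin{equation}
\begin{cases}
c=0,\quad u=z_0r/R_0, & r\le R_0,\\
z=\bar u-2\bar c,\quad c=\bar c\,(r-R_0)/\delta, & R_0\le r\le r_1,\\
(h,u)=(\bar h,\bar u), & r\ge r_1.
\end{cases}
\label{data}
\end{equation}
These data are continuous, and Eq.~\eqref{G0} gives $\lim G(0)=O(\delta)$. For small $\delta$, $c$ increases across the ramp, so there
\begin{equation}
P\ge Q=\bar u-2r\partial_r\bar c\ge\bar u .
\label{ramp}
\end{equation}

Let $\Gamma(s)$ be the characteristic $\dot\Gamma=\bar u+\bar c$ that starts at $r_1$. Let $s_*\le\infty$ be the time at which it meets the outer edge $r=\lambda$. For $s<s_*$, the solution outside $\Gamma$ is the scaling flow, since backward characteristics from that region remain in it. The singularity of $\partial_r\bar c$ at the outer edge is thus harmless: at each continuation step we cut $c$ off between $\Gamma$ and the edge, solve locally, and rejoin the scaling flow. For $r\le R(s)$ the solution is $c=0$, $u=z_0r/R(s)$.

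It remains to control the layer $R(s)\le r\le\Gamma(s)$. A backward $+$ characteristic in this layer reaches $s=0$. A backward $-$ characteristic reaches either $s=0$ or $\Gamma$, where $z$ and $Q$ take their scaling values. The sign $c\ge0$ is preserved, by Eq.~\eqref{uc}.

\subsection{The shell above the threshold}

Let $M\ge2$. The ratio $\bar u/\bar c$ is given by Eq.~\eqref{mach} with $x$ replaced by $r/\lambda$. It increases with both $\lambda$ and $r/\lambda$, so $\bar u\ge2\bar c$ in the ramp and on $\Gamma$. Also $Q\ge\bar u$ on $\Gamma$, as in Eq.~\eqref{ramp}. All data entering the layer therefore satisfy
\begin{equation}
z\ge0,\qquad X\equiv P-2c\ge0,\qquad Y\equiv Q-2c\ge0 .
\label{region}
\end{equation}
No condition on $X$ is needed on $\Gamma$, since no $+$ characteristic enters there.

\emph{The region \eqref{region} is invariant.} First, $D_-z=2c(z+2c)\ge2cz$ preserves $z\ge0$, as in Ref.~\cite{Chen1997}. Thus $u\ge2c$, $w$ decreases along its characteristics, and $0\le z\le w$ is bounded. Next, Eqs.~\eqref{uc}--\eqref{Qeq} give
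\begin{align}
D_+X&=2c(3u-2c)+\tfrac12(u-c)Y+\tfrac14(2u-14c-3X-Y)X,\\
D_-Y&=2cu+\tfrac12(u+3c)X+\tfrac14(2u-14c-X-3Y)Y.
\end{align}
In each equation the source and the coefficient of the other variable are nonnegative. Let $\mu(s)$ be the supremum over the layer of the negative parts of $X$ and $Y$. While the solution is Lipschitz, integration along characteristics gives $\mu(s)\le C\int_0^s\mu$, so $\mu=0$.

For comparison, the criterion of Ref.~\cite{CEHS} reads $Q\ge2cu/(u-c)$ and $P\ge-2cu/(u+c)$. At $M=2$, the first inequality fails at the inner surface whenever $x<1/\sqrt2$, which includes the shell of Ref.~\cite{Jia}. The second always fails near the outer edge.

Since $P,Q\ge0$, Eqs.~\eqref{Peq} and \eqref{Qeq} give $D_+P\le C(1+P+Q)$ and $D_-Q\le C(P+Q)$. The gradients stay finite, and the flow exists for all $s<s_*$. The eigenvalues of $\nabla\bu$ in the layer are $u/r$ and $(P+Q)/2r$. They are nonnegative, as are those in the two explicit regions. Equation~\eqref{stability} therefore holds with $L=0$.

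If $s_*$ is finite, we restart the comparison at a time $s_e$ just before $s_*$. Let $u_e$ and $c_e$ be the values at $r_e=\Gamma(s_e)$, so that $c_e\to0$ as $s_e\to s_*$. Keep the flow for $r\le r_e$, and set
\begin{equation}
c=c_e-(r-r_e),\qquad u=u_e+3(r-r_e)\qquad(r_e\le r\le r_e+c_e).
\end{equation}
Farther out, continue with $c=0$ and $u\propto r$. In the new interval $z\ge0$, $P=r$ and $Q=5r$. For small $c_e$, Eq.~\eqref{region} thus holds on the whole half-line. The new data are Lipschitz, and the support of $c$ stays between two straight lines in the $(r,s)$ plane. The preceding estimates give a solution for all later times, with $L=0$ and the same cavity $r\le R(s)$.

The restart changes $u$ by at most $Cc_e(1+r)$, changes $h_+$ by at most $c_e^2$ on a bounded set, and removes the nonnegative term $h_-n$. It raises $G$ by at most $Cc_e$. Hence, at every fixed $s$,
\begin{equation}
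\limsup_{\eps\to0}G(s)\le\lim_{\eps\to0}G(0)+Cc_e,
\label{final}
\end{equation}
where the last term is absent if $s_*=\infty$. The right side can be made arbitrarily small by choosing first $\delta$ and then $c_e$.

In the cavity, $h=0$ and $|u|\le z_0$. Therefore $\int_{r<R}n\le CR^{3/2}\sqrt G$ and
\begin{equation}
E(R(s),s)\le2G+z_0^2\int_{r<R(s)}n .
\end{equation}
The left side does not depend on the reference flow, so it tends to zero. Moreover, $\|n-h_+\|^2\le2G$ with $h_+$ independent of $\eps$, so the densities form a Cauchy family in $L^2$. This proves (i).

\subsection{The shell below the threshold}

\textit{Initial motion of the inner edge.} Take the data \eqref{data} with any $M$. On a short time interval independent of $\delta$, we have $R(s)\ge R_0/2$, the curve $\Gamma$ stays away from the outer edge, and Eq.~\eqref{riemann} bounds $|w|$ and $|z|$ by a constant $W$. The entering data obey $P\ge0$ and $|Q|\le q$, where we choose $q\ge2W$ independent of $\delta$.

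Suppose that $P\ge-1$ and $|Q|\le q+1$ up to some time. Wherever $P\le0$, the right side of Eq.~\eqref{Peq} is bounded, so $P\ge-Cs$. Wherever $|Q|\ge q$,
\[
P(2w-Q)\,{\rm sgn}\,Q=-P\,(|Q|-2w\,{\rm sgn}\,Q)\le2q+1,
\]
because the bracket lies between $0$ and $2q+1$. Equation~\eqref{Qeq} then gives $|Q|\le q+Cs$. Both assumed bounds thus persist up to a time $s_0>0$ independent of $\delta$. The term $-3P^2/4$ prevents $P$ from diverging upward. The flow exists on $[0,s_0]$ with $L$ independent of $\delta$, and Eq.~\eqref{stability} gives $\limsup G(s)=O(\delta)$ there.

By Eq.~\eqref{uc}, the $+$ characteristic that leaves the ramp with $c=c'$ carries $c=c'[1+O(s)]$, and its position is $R(s)+3c's+O(s^2+\delta)$. Fix $0<\theta<c_0/3$. For all sufficiently small $s>0$ and $\delta\ll\theta s$, the characteristics with $\theta\le c'\le2\theta$ cover the interval
\begin{equation}
R(s)+4\theta s\le r\le R(s)+5\theta s,
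\label{fan}
\end{equation}
and $c\ge\theta/2$ on it. Let $\eps\to0$ and then $\delta\to0$. Every weak limit of $n(\cdot,s)$ has mean at least $\theta^2/4$ on the set \eqref{fan}.

\textit{Concavity of the cavity radius.} Assume the hypotheses of (ii), and let $\rho_0=\min\rho(s)>0$. The bounds on the current and the second moment give a further subsequence along which $n(\cdot,s)$ converges weakly, uniformly in $s$. The limit $n_\infty(\cdot,s)$ is weakly continuous in $s$, carries all the atoms, and vanishes for $r<\rho(s)$. Let $r_{\rm in}(s)\ge\rho(s)$ be the distance from the origin to its support.

Fix $k\ge1$ and a smooth positive radial function $f$ that equals $r^{-k}$ for $r\ge\rho_0$. Put $J=\int fn$, which is bounded above and away from zero on $[0,T]$. For spherical $\psi$, Eq.~\eqref{laws} gives the exact identities
\begin{equation}
\dot J=\int f'j_r,\qquad \ddot J=\int\Big[f''|\eps\partial_r\psi|^2+\frac{n^2}{2}\nabla^2f-\frac{\eps^2}{4}n\nabla^4f\Big].
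\end{equation}
For $r\ge\rho_0$ we have $f''=k(k+1)r^{-k-2}$ and $\nabla^2f=k(k-1)r^{-k-2}\ge0$. The contributions from $r<\rho_0$ are controlled by $E(\rho_0,s)$, which tends to zero in $L^1(0,T)$. Let $I=\int_{r>\rho_0}r^{-k-2}|\eps\partial_r\psi|^2$. With the Cauchy-Schwarz inequality we find
\begin{equation}
\ddot J\ge k(k+1)I-o(1),\qquad \dot J^2\le k^2JI+o(1),
\end{equation}
where the errors vanish in $L^1(0,T)$. As in Levine's concavity method~\cite{Levine}, we combine these into
\begin{equation}
\frac{d^2}{ds^2}J^{-1/k}=-\frac1kJ^{-2-1/k}\Big[J\ddot J-\frac{k+1}{k}\dot J^2\Big]\le o(1).
\end{equation}
Thus $(\int r^{-k}n_\infty)^{-1/k}$ is concave in $s$ for every $k\ge1$. Its pointwise limit as $k\to\infty$ is $r_{\rm in}(s)$, which is therefore concave.

We have $r_{\rm in}(0)=R_0$, and Eq.~\eqref{fan} gives $r_{\rm in}(s)\le R(s)+5\theta s$ for small $s$. Concavity extends this bound to all of $[0,T]$. Letting $\theta\to0$ gives $\rho(s)\le r_{\rm in}(s)\le R(s)$. If $M<2$, then $R(s_{\rm imp})=0$, so no constant $\rho>0$ can satisfy the hypothesis with $T=s_{\rm imp}$. This proves (ii).

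\textit{Continuity at the threshold.} It suffices to prove (iii) for $M$ close to 2, since otherwise the total energy gives the bound. At $s=0$, choose $r_1>R_0$ such that
\begin{equation}
\bar u(r_1)/\bar c(r_1)=2+2\ln(r_1/R_0).
\end{equation}
At $M=2$ and $r_1=R_0$, the derivative of the left side with respect to $\ln r_1$ is $2/(1-x^2)>2$. The implicit function theorem gives a root with $0<r_1-R_0=O(2-M)$. On $[R_0,r_1]$ take
\begin{equation}
c=\bar c(r_1),\qquad z=2\bar c(r_1)\ln(r/R_0),
\end{equation}
so that $z\ge0$ and $P=Q=2c$. Then multiply $c$ by $(r-R_0)/\delta$ on $[R_0,R_0+\delta]$, keeping $z$ fixed. Put $c=u=0$ for $r<R_0$, and use the scaling flow for $r>r_1$.

These data are continuous and satisfy Eq.~\eqref{region} in the layer, and $\bar u\ge2\bar c$ on the characteristic from $r_1$. The argument leading to Eq.~\eqref{final} therefore applies, now with a static cavity $r<R_0$. Outside the ramp, the data differ from those of the shell by $O(2-M)$ on a layer of width $O(2-M)$. Equation~\eqref{G0} gives $\lim G(0)\le C(2-M)^3+O(\delta)$. Since $h=u=0$ in the cavity, $E(R_0,s)\le G(s)$. Letting $c_e\to0$ and $\delta\to0$ proves (iii).

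\end{document}
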